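\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\sloppy

\title{A Short Proof of the Generalized Diversity-Multiplexing Tradeoff of Half-Duplex Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolte and \"Ozg\"ur determined the diversity-multiplexing tradeoff of two half-duplex networks in which each relay knows only its incoming channel. One is a single relay channel with a direct link of arbitrary strength, and the other has two parallel relays. Their proof starts from the constant-gap approximation of network capacity and then solves a separate outage minimization for each relaying strategy.

We give a self-contained proof that needs neither step. The analysis of dynamic decode-and-forward becomes one algebraic identity. That of dynamic quantize-map-and-forward becomes one inequality for a single relay, which is then summed over the relays. The same argument gives the tradeoff for any number of parallel relays.
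\end{abstract}

\section{Introduction}
The diversity-multiplexing tradeoff (DMT) \cite{ZheTse} measures how fast the error probability of a fading channel can decay when the rate grows with the SNR. A half-duplex relay must divide each block between listening and transmitting. With channel state information only at the receivers (CSIR), it has to do so without seeing the links into the destination. The best division depends on the network:
\begin{itemize}
\item With three links of equal average strength, it is optimal to listen for half of the block and then quantize-map-and-forward (static QMF) \cite{PawAveTse,AveDigTse}.
\item With no direct link, it is optimal to listen until the message can be decoded \cite{GunKhoGolPoo}. This is dynamic decode-and-forward (DDF) \cite{AzaGamSch}.
\end{itemize}
Kolte and \"Ozg\"ur \cite{KolOzg} joined these cases by letting the average SNRs grow at different rates, as in \cite{NagPawTseNik}. They also found the DMT of two parallel relays. That network requires dynamic QMF \cite{OzgDig}, in which the listening time depends on the incoming channel but the relay need not decode.

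The only proofs of these results that we know are in \cite{KolOzg} and its journal version \cite{KolOzgDig}. They import the constant-gap theorems of \cite{AveDigTse,OzgDig2} and use the Laplace method of \cite{ZheTse} to turn each outage probability into a constrained minimization. These problems are then solved one strategy at a time. For the dynamic strategies the constraints are nonlinear, and for parallel relays they couple four fading exponents.

In this paper we solve no minimization. To reach diversity $d$, it is enough to check that the rate is supported whenever the links lose at most $d$ in total from their SNR exponents. For both dynamic strategies the check rests on the fact that the product of the losses on the two hops is nonnegative; see \eqref{eq:identity} and \eqref{eq:product}. The coding theorem we need is a direct union bound. Apart from elementary facts about entropy, the only result we quote is the cut-set bound for three nodes.

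\subsection{Main Results}
Let $(a,b,c)$ be the SNR exponents of the source-relay, relay-destination and source-destination links. We prove the following.
\begin{itemize}
\item Theorem~\ref{thm:relay} gives the DMT of the $(a,b,c)$-relay channel, with an optimal strategy, in every regime settled in \cite{KolOzg}. Its part (iii) is \cite[Theorem~1]{KolOzg}.
\item Theorem~\ref{thm:parallel} does the same for $N\ge2$ parallel relays. The case $N=2$ is \cite[Theorem~2]{KolOzg}.
\end{itemize}
The tradeoff of a strategy outside the regime where it is optimal is never needed, and we do not compute it.

Several ingredients come from earlier work. The dynamic QMF schedule is from \cite{KolOzg}. So is the method of the upper bounds, in which a bad channel state is chosen in response to the listening time, and Sections~\ref{sec:global} and~\ref{sec:local} follow that paper closely. The estimate for static QMF is essentially that of \cite{PawAveTse}. Splitting errors according to whether the relay can distinguish two messages is the idea of \cite{AveDigTse}, and charging one bit for the relay's mode goes back to \cite{Kra}. DDF with a switching time unknown to the destination was analyzed in \cite{KumCai}.

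\section{System Model}
A \emph{branch} is a three-node relay channel used $n$ times. At time $k$ the source sends $X_k$, the relay sends $U_k$, and the destination receives
\[
Y_k=g_{sd}X_k+g_{rd}U_k+Z_k .
\]
The relay has a binary mode $M_k$. When it listens, $U_k=0$ and it receives $V_k=g_{sr}X_k+Z'_k$. When it transmits, $V_k=0$. The noises are i.i.d.\ $\mathcal{CN}(0,1)$. The gains $g_{sr},g_{rd},g_{sd}$ are constant over the block and equal $\rho^{a/2},\rho^{b/2},\rho^{c/2}$ times independent $\mathcal{CN}(0,1)$ variables, where $a,b,c\ge0$. Such a variable $h$ satisfies
\begin{equation}\label{eq:rayleigh}
u/2\le \Pr(|h|^2\le u)\le u,\qquad 0\le u\le1 .
\end{equation}

The \emph{$(a,b,c)$-relay channel} is a single branch ($N=1$). The \emph{parallel relay channel} has $N\ge2$ independent, orthogonal branches between one source and one destination, each with $a=b=1$ and no direct link ($g_{sd}=0$ and $c=0$).

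The source's inputs are functions of a uniform message $W$. The pair $(M_k,U_k)$ is a function of the relay's past observations and its own $g_{sr}$. By \emph{global CSI} we mean that it may depend on all gains. For every value of the gains, each input has expected energy at most $n$. Our upper bounds allow the destination to know all gains, while our decoders use only the gains of its incoming links.

Logarithms are to base $2$. A family of codes with rate $R$ and error probability $P_e$ has multiplexing gain $r=\lim R/\log\rho$ and diversity $\liminf(-\log P_e/\log\rho)$, as $\rho\to\infty$. The DMT $d^*(r)$ is the supremum of the diversities at multiplexing gain $r$. We take $r>0$; as usual, $d^*(0)$ is the limit from the right.

Let $\alpha$ be $\log|g_{sr}|^2/\log\rho$, truncated to the interval $[0,a]$. Define $\beta\in[0,b]$ from $g_{rd}$ and $\gamma\in[0,c]$ from $g_{sd}$ in the same way. For a listening fraction $t\in[0,1]$, the two cuts of a branch have values
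\begin{align*}
f_S&=t\max(\alpha,\gamma)+(1-t)\gamma,\\
f_D&=t\gamma+(1-t)\max(\beta,\gamma),
\end{align*}
and we put $f=\min(f_S,f_D)$. With the branches indexed by $i$, the \emph{flow} and the \emph{deficit} of the network are
\[
F=\sum_{i=1}^N f_i,\qquad
\Delta=\sum_{i=1}^N(a+b+c-\alpha_i-\beta_i-\gamma_i).
\]

\section{Preliminaries}
Two lemmas reduce both theorems to inequalities between $F$ and $\Delta$. They take the place of the results imported in \cite{KolOzg}. A reader who accepts the usual description of outage by the event $F<r$ can skip their proofs.

\subsection{Upper Bounds}
\begin{lem}\label{lem:upper}
Fix $\alpha_1,\dots,\alpha_N$. Suppose that for all listening fractions $t_1,\dots,t_N$, the other exponents can be chosen so that $\Delta\le d$ and $F\le r$. Then $d^*(r)\le d$. If one choice works for all listening fractions, the bound also holds with global CSI.
\end{lem}

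\emph{Proof of Lemma~\ref{lem:upper}:}
Take any code, and a branch with fixed gains whose squared magnitudes are at most $\rho^\alpha,\rho^\beta,\rho^\gamma$. Let $t$ be the expected fraction of time for which its relay listens. The cut-set bound \cite{CovGam}, with relay input $(M_k,U_k)$, says that $I(W;Y^n)$ is at most each of
\begin{gather*}
\textstyle\sum_k I(X_k;Y_k,V_k\mid U_k,M_k),\\
\textstyle\sum_k I(X_k,U_k,M_k;Y_k)\le n+\sum_k I(X_k,U_k;Y_k\mid M_k).
\end{gather*}
Given $M_k$, each conditional information is across a Gaussian channel with at most two active links, which share their input or their output. It is therefore at most
\[
\log(1+2\rho^eP)\le e\log\rho+\log(1+2P),
\]
where $e$ is the largest exponent among these links and $P=\mathbb E[|X_k|^2+|U_k|^2\mid M_k]$. Averaged over $k$ and $M_k$, the exponent $e$ gives $f_S$ for the first cut and $f_D$ for the second, and $P$ gives at most $2$. By concavity, $I(W;Y^n)\le n(f\log\rho+4)$. The outputs of different branches are independent given $W$, so together they carry at most $n(F\log\rho+4N)$ bits about $W$.

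Now fix $\epsilon\in(0,1)$, and suppose that $|g_{sr}|^2\le\rho^{(1-\epsilon)\alpha_i}$ on each branch $i$. A relay hears only the source, so the source-relay gains alone determine $t_1,\dots,t_N$. Choose $\beta_i,\gamma_i$ for these fractions as in the hypothesis, and suppose also that the other squared gains are at most $\rho^{(1-\epsilon)\beta_i}$ and $\rho^{(1-\epsilon)\gamma_i}$. By \eqref{eq:rayleigh} and independence, all this has probability at least $8^{-N}\rho^{-d-\epsilon N(a+b+c)}$.

Since $F$ is homogeneous in the exponents, the destination then receives at most $n((1-\epsilon)r\log\rho+4N)$ bits about $W$. By Fano's inequality it errs with conditional probability at least $\epsilon-o(1)$. Hence $d^*(r)\le d+\epsilon N(a+b+c)$, and we let $\epsilon\to0$. If $\beta_i,\gamma_i$ are fixed in advance, it does not matter which gains the $t_i$ depend on.\done

\subsection{Achievability}
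\begin{lem}\label{lem:ach}
Let relay $i$ listen for a fraction $t_i=t(\alpha_i)$ of the block, and suppose that $\Delta\le d$ implies $F\ge r$. Then QMF achieves diversity at least $d$ at multiplexing gain $r$. So does DDF, if $N=1$ and $\Delta\le d$ also implies $t\alpha\ge r$.
\end{lem}

\emph{Proof of Lemma~\ref{lem:ach}:}
Use $n=\lceil\log\rho\rceil$ symbols and $\lceil\rho^{nr-\sqrt n}\rceil$ messages. Call a probability negligible if it decays faster than every power of $\rho$.

By \eqref{eq:rayleigh}, $\Pr(a-\alpha>v)\le\rho^{-v}$ for $v\ge0$, so $\mathbb E\rho^{a-\alpha}\le1+a\ln\rho$. The other links are similar, and Markov's inequality gives
\[
\Pr(\Delta>d)\le\rho^{-d}\,\mathbb E\rho^{\Delta}=\rho^{-d+o(1)}.
\]
Except with negligible probability, every noise sample has modulus at most $n$, and $|g_{sr}|\le n\rho^{a/2}$ on every branch. Fix gains and noises with these properties and with $\Delta\le d$. It suffices to show that a random code then errs with uniformly negligible probability.

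\emph{The code.} Draw all code symbols, on all branches, independently and uniformly from the unit disc. A relay listens to the first $m=\lceil tn\rceil$ symbols and forms the label
\[
q=(m,[g_{sr}],[V_1],\dots,[V_m]),
\]
where $[\cdot]$ rounds to a nearest Gaussian integer. It sends the random word $U(q)$ assigned to this label, whose first $m$ symbols are set to $0$.

Let $L(w)$ be the set of labels $(m',g,v_1,\dots,v_{m'})$ with $0\le m'\le n$, $|g|\le2n\rho^{a/2}$, and $|v_k-gX_k(w)|\le2n$ for $k\le m'$. It has at most $n^{O(n)}$ elements. A message $w$ \emph{passes} on a branch if some $q'\in L(w)$ satisfies
\[
|Y_k-g_{sd}X_k(w)-g_{rd}U_k(q')|\le n\quad\text{for all }k.
\]
The destination outputs a message that passes on every branch. For $n\ge2$ the transmitted message does so, with $q'=q$.

\emph{Errors.} If $\xi$ is uniform on the unit disc and $g$ is a gain with exponent $e$, comparing areas gives, for every $v\in\mathbb C$,
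\begin{equation}\label{eq:disc}
\Pr(|g\xi-v|\le5n)\le\frac{25n^2}{\max(1,|g|^2)}\le25n^2\rho^{-e}.
\end{equation}
Let $w$ be sent, let $w'\ne w$, and put $D_k=X_k(w)-X_k(w')$. There are two ways for $w'$ to pass on a branch. In both, rounding $tn$ to $m$ costs a factor $\rho^{O(1)}$, which we absorb in $n^{O(n)}$.
\begin{itemize}
\item It passes with $q'=q$. Then $|g_{sd}D_k|\le2n$ for all $k$. Also $|g_{sr}D_k|\le5n$ for $k\le m$, because $q\in L(w)\cap L(w')$. By \eqref{eq:disc} with $\xi=X_k(w')$, the probability is at most $n^{O(n)}\rho^{-nf_S}$.
\item It passes with some $q'\ne q$. Then for all $k$,
\[
|g_{sd}D_k+g_{rd}(U_k(q)-U_k(q'))|\le2n .
\]
Given the source codebook, $q$ and $L(w')$ are fixed, and the probability of these inequalities depends on $q'$ only through its entry $m'$. At the cost of a factor $n^{O(n)}$, a union bound thus lets us fix $m'$ and treat the two relay words as independent of each other and of the source codebook. The $n$ inequalities are now independent. Apply \eqref{eq:disc} with $\xi=U_k(q)$ if $k>m$ and $\beta>\gamma$, and with $\xi=X_k(w')$ otherwise. The probability is at most $n^{O(n)}\rho^{-nf_D}$.
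\end{itemize}
The branches have independent codebooks, so $w'$ passes on all of them with probability at most $n^{O(n)}\rho^{-nF}$. Since $F\ge r$, the sum over $w'$ is at most $n^{O(n)}\rho^{-\sqrt n}=\rho^{O(\log n)-\sqrt n}$, which is negligible.

\emph{DDF.} The relay instead picks a message $\hat w$ with $|V_k-g_{sr}X_k(\hat w)|\le n$ for $k\le m$. Its label is $q=(m,\hat w)$, and $L(w)=\{(m',w):0\le m'\le n\}$. As $m\alpha\ge nr$, \eqref{eq:disc} and the same union bound make the probability of $\hat w\ne w$ negligible. If $\hat w=w$, a wrong message can pass only in the second way above.\done

\section{The Half-Duplex $(a,b,c)$-Relay Channel}
\begin{thm}\label{thm:relay}
Put $\mu=\min(a,b)$. The DMT of the half-duplex $(a,b,c)$-relay channel with CSIR satisfies the following.
\begin{itemize}
\item[(i)] If $c\ge\mu$ or $r\le c$, then $d^*(r)=(\mu-r)^++(c-r)^+$.
\item[(ii)] If $a=b=p>c$ and $r\ge p/2$, then $d^*(r)=(p+c-2r)^+$.
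\item[(iii)] If $a=b=p$ and $c<r<p/2$, then
\[
d^*(r)=p-\frac{(p-c)r}{p-r}.
\]
\end{itemize}
Static QMF is optimal in (i) and (ii), and DDF is optimal in (iii). Global CSI does not increase the DMT in (i) or (ii), and a full-duplex relay does not increase it in (i).
\end{thm}

\emph{Proof of Theorem~\ref{thm:relay}:} The subsections below check the hypotheses of the two lemmas.

\subsection{The Full-Duplex Bound}
Lower the exponent of the weaker relay link from $\mu$ to $\min(\mu,r)$, leave the other relay link at its average, and take $\gamma=\min(c,r)$. Then $\Delta=(\mu-r)^++(c-r)^+$, and for every $t$,
\[
f\le\max\{\gamma,\min(\alpha,\beta)\}\le r .
\]
Lemma~\ref{lem:upper} gives the upper bound in (i). Its proof also covers a full-duplex relay: all links are then always active, and the middle expression replaces $f$.

\subsection{Static QMF}
For $t=1/2$,
\[
f=\max\Big\{\gamma,\tfrac{\min(\alpha,\beta)+\gamma}2\Big\}
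\ge\max\Big\{c-\Delta,\tfrac{\mu+c-\Delta}2\Big\}.
\]
By Lemma~\ref{lem:ach}, static QMF has diversity at least $\max(0,c-r,\mu+c-2r)$. This is the value claimed in (i) and in (ii).

\subsection{Dynamic Decode-and-Forward}
Assume the hypotheses of (iii), and put $d=p-(p-c)r/(p-r)$. Since $r<p-r<p-c$, we have $c<d<p-r$. Also
\[
(p-r)d=(p-r)^2-r(r-c).
\]
Write $x=p-\alpha$, $y=p-\beta$ and $z=c-\gamma$ for the three losses, so that $\Delta=x+y+z$. If $\Delta\le d$ then $\alpha>r$, and the relay listens for $t=r/\alpha$. Now
\begin{align}
&\alpha\,[\,t\gamma+(1-t)\beta-r\,]\nonumber\\
&\qquad=(\alpha-r)(\beta-r)-r(r-\gamma)\nonumber\\
&\qquad=(p-r-x)(p-r-y)-r(r-c+z)\nonumber\\
&\qquad=(p-r)(d-\Delta)+xy+(p-2r)z.\label{eq:identity}
\end{align}
All three terms are nonnegative, so $f_D\ge r$. Moreover $f_S\ge t\alpha=r$. By Lemma~\ref{lem:ach}, DDF achieves $d$.

\subsection{Upper Bound under Global CSI}\label{sec:global}
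For (ii), take $\alpha=\beta=p$ and $\gamma=\min(c,2r-p)$. Then $\Delta=(p+c-2r)^+$, and for every $t$ we have $f\le(f_S+f_D)/2=(p+\gamma)/2\le r$. Lemma~\ref{lem:upper} applies.

\subsection{Upper Bound under CSIR}\label{sec:local}
For (iii), keep $d$ as above and fix $\alpha=p$.
\begin{itemize}
\item If $t\le r/p$, take $(\beta,\gamma)=(p,0)$. Then $\Delta=c<d$ and $f_S=tp\le r$.
\item If $t>r/p$, take $(\beta,\gamma)=(p-d,c)$. Then $\Delta=d$ and $\beta>\gamma$. Thus $f_D=t\gamma+(1-t)\beta$ decreases in $t$, and by \eqref{eq:identity} it equals $r$ at $t=r/p$. Hence $f_D\le r$.
\end{itemize}
Lemma~\ref{lem:upper} gives $d^*(r)\le d$, and Theorem~\ref{thm:relay} is proved.\done

\emph{Remark.} The identity also confirms the observation in \cite{KolOzg} that global CSI can help in (iii). Let $c>0$ and $t=(r-\gamma)/(\alpha-\gamma)$, so that $f_S=r$. Then
\[
(\alpha-\gamma)(f_D-r)\ge(\alpha-r)(\beta-r)-(r-\gamma)^2 .
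\]
The right side is \eqref{eq:identity} plus $\gamma(r-\gamma)$. As $z+\gamma=c$, it is at least $(p-r)(d-\Delta)+c\min(p-2r,r-c)$. So $f\ge r$ persists for $\Delta$ slightly larger than $d$. The proof of Lemma~\ref{lem:ach} is unchanged when $t$ depends on all the gains.

\section{The Half-Duplex Parallel Relay Channel}
Without a direct link, a branch has $f=\min\{t\alpha,(1-t)\beta\}$. We compare this with the product $\alpha\beta$, which lets us treat one relay at a time.

\begin{thm}\label{thm:parallel}
The DMT of $N\ge2$ parallel half-duplex relays with CSIR is
\[
d^*(r)=\begin{cases}
N-\dfrac{r}{1-r},&0\le r\le\frac12,\\[2mm]
N-2r,&\frac12\le r\le\frac N2.
\end{cases}
\]
For $r\le1/2$, dynamic QMF with $t_i=1-(1-r)\alpha_i$ is optimal, even among strategies with global CSI. For $r\ge1/2$, static QMF with $t_i=1/2$ is optimal.
\end{thm}

\emph{Proof of Theorem~\ref{thm:parallel}:}
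Summing $(1-\alpha_i)(1-\beta_i)\ge0$ over the branches gives
\begin{equation}\label{eq:product}
\sum_i\alpha_i\beta_i\ge N-\Delta .
\end{equation}

\emph{The range $r\le1/2$.} With $t=1-(1-r)\alpha$, the two cuts of a branch are
\[
f_D=(1-r)\alpha\beta,\qquad f_S=\alpha\cdot r+(1-\alpha)\cdot(1-r)\alpha .
\]
The latter is a convex combination of $r$ and $(1-r)\alpha$, so
\[
f\ge\min\{r,(1-r)\alpha\beta\}.
\]
Adding these nonnegative bounds and using \eqref{eq:product}, we get $F\ge\min\{r,(1-r)(N-\Delta)\}$. Thus $F\ge r$ whenever $\Delta\le N-r/(1-r)$, and Lemma~\ref{lem:ach} applies.

For the upper bound, take all $\alpha_i=1$, $\beta_1=r/(1-r)$, and $\beta_i=0$ for $i>1$. Then $\Delta=N-r/(1-r)$, and $F=\min\{t_1,(1-t_1)r/(1-r)\}\le r$ for all listening fractions. Lemma~\ref{lem:upper} applies, also with global CSI.

\emph{The range $r\ge1/2$.} With $t=1/2$ we have $f=\min(\alpha,\beta)/2\ge\alpha\beta/2$. By \eqref{eq:product}, $F\ge r$ whenever $\Delta\le N-2r$, and Lemma~\ref{lem:ach} applies.

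For the upper bound, fix all $\alpha_i=1$. Write $2r=1+\theta+j$ with $\theta\in[0,1]$ and $j\in\{0,\dots,N-2\}$. Given the listening fractions, number the relays so that $t_1\le t_2$. Take $\beta_1=1$ and $\beta_2=\theta$, set $\beta_i=1$ on $j$ further branches, and set $\beta_i=0$ on the rest. Then $\Delta=N-2r$. A branch with $\beta_i=1$ carries at most $t_i$ and at most $1/2$, so
\[
F\le\Big(\theta t_1+\frac{1-\theta}2\Big)+\theta(1-t_2)+\frac j2
\le\frac{1+\theta+j}2=r .
\]
Lemma~\ref{lem:upper} completes the proof.\done

\end{document}
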